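\documentclass{article}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\thepunct. #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\frW{\mathfrak W}
\def\frK{\mathfrak K}
\def\frV{\mathfrak V}
\def\ov{\overline}
\def\la{\langle}
\def\ra{\rangle}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\begin{document}

\begin{center}
\Large\bf
Three difference operators with imaginary shifts:\\
a short proof of the spectral decompositions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
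\end{center}

{\small
Neretin showed that the Kontorovich--Lebedev, Wimp, and Vilenkin transforms
diagonalize three essentially self-adjoint difference operators with shifts
$s\mapsto s\pm i$. We prove these theorems by applying the operators to
products of two gamma functions or to exponentials. One Gram matrix gives both
the unitary equivalence and a core. The Plancherel theorems for the transforms
are obtained along the way, and the kernels are never estimated for large or
complex values of the index.}

\section{Introduction}

\punct{Formulation of problem.}
Let $w$ be a weight on $\R$, and write $L^2(w)=L^2(\R,w(s)\,ds)$.
For $m\ge0$, let $\cH_m[w]$ be the space of functions $f$ that are holomorphic
in some strip wider than $|\Im s|\le1$ and satisfy
$$
|f(s)|^2\,w(\Re s)=O\bigl(|s|^{-2m-1-\epsilon}\bigr),
\qquad |\Im s|\le 1,\quad s\to\infty,
$$
for some $\epsilon>0$. On this domain we study operators
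\begin{equation}
\cL f(s)=A(s)f(s+i)+C(s)f(s)+\ov{A(s)}f(s-i),\qquad s\in\R,
\label{eq:L}
\end{equation}
with real $C$. The main result of Neretin \cite{Ner} is that three such
operators are essentially self-adjoint, and that classical integral transforms
turn them into operators of multiplication. His domain $\cH[w]$ is $\cH_0[w]$
for the Kontorovich--Lebedev transform and $\cH_1[w]$ for the Wimp and Vilenkin
transforms.

\punct{The known proof.}
The argument of \cite{Ner}, which is the only proof of the full statements known
to us, starts with a large core of the multiplication operator. Most of the work
goes into showing that the transform maps this core into $\cH[w]$.

\smallskip

a) {\it The Wimp and Kontorovich--Lebedev transforms.} Unitarity is quoted from
the literature (see \cite{Wim}, \cite{Yak}, and \cite{SY} for a derivation from
Sturm--Liouville theory). The difference equation for the Whittaker kernel comes
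from a Barnes integral. Self-adjointness requires the Whittaker differential
equation and a uniform estimate of the kernel for complex index.

\smallskip

b) {\it The Vilenkin transform} (cf. \cite{Vil}). It is factored through a highest
weight representation of $\mathrm{SL}_2(\R)$. Self-adjointness requires analytic
continuation to a covering surface, a study of the branch points, subtraction of
leading asymptotic terms, and Paley--Wiener type estimates.

\punct{Related work.} We borrow the following ideas.

\smallskip

a) Koornwinder \cite{Koo1}, \cite{Koo2} found that the Wimp transform takes
Laguerre functions to continuous dual Hahn polynomials times gamma factors. See
Koelink \cite{Koe} for the corresponding treatment of the differential operator.
Our functions (\ref{eq:ef}) are the monomial form of this correspondence.
Loureiro and Yakubovich \cite{LY} verify difference relations for the
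Kontorovich--Lebedev transform on monomials.

\smallskip

b) Lemma \ref{l:gram} is a limit case of the de Branges--Wilson integral
(\cite{AAR}, Section 3.6). We prove it by a recurrence coming from adjointness of
difference operators, a method used by Kalnins and Miller \cite{KM}. For the
opposite direction, from Plancherel theorems to beta integrals, see \cite{Ner2}.

\smallskip

c) The contour shift in Lemma \ref{l:sym} is that of \cite{Ner}, Lemma 2.2.
Comparison of Gram matrices of exponentials, the linear fractional map of our
Section 5, and the integral (\ref{eq:K}) also occur in \cite{Ner}, in the proof
of unitarity of the Vilenkin transform.

\punct{Results of the paper.}
We prove all the theorems of \cite{Ner} (Theorems 3.2, 4.2, 5.1--5.3), together
with the self-adjointness statements of Lemmas 3.1 and 4.1 there. The parameter
ranges and the domains are the same. Three misprints in the statements%
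\footnote{Numbers and formulas of \cite{Ner} refer to the arXiv text.}
have to be corrected, and each is explained in a remark. We do not discuss the
example of self-adjoint extensions in \cite{Ner}, Section 6.

The simplification is to use a small explicit core, whose image lies in $\cH[w]$
by Stirling's formula. A Gram matrix then gives the unitary equivalence before
any hypergeometric function has appeared. In the Wimp case the symmetry of $\cL$
itself determines this matrix up to a factor. The kernel is identified last, by
Fubini's theorem.

No result of \cite{Ner} is assumed. We use elementary properties of the gamma and
beta functions, Fourier inversion, and the basic criterion of essential
self-adjointness. The Whittaker and Gauss functions enter through their Euler
integrals.

\section{Preliminaries}

\punct{Symmetry.}
All estimates of gamma factors below follow from Stirling's formula
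$$
|\Gamma(x+iy)|\sim\sqrt{2\pi}\,|y|^{x-1/2}e^{-\pi|y|/2},\qquad y\to\pm\infty,
$$
which is uniform for bounded $x$.

\begin{lemma}
\label{l:sym}
Suppose that $Aw$ extends to a function $k$ holomorphic near the strip
$-1\le\Im s\le0$, with
$$
k(s-i)=\ov{k(s)},\qquad s\in\R.
$$
Let $k(s)=O(|s|^mw(\Re s))$ as $s\to\infty$ in this strip, let $C(s)=O(|s|^m)$ as
$s\to\pm\infty$, and let $|A|^2w$, $C^2w$ be locally bounded on $\R$. Then the
operator {\rm(\ref{eq:L})} is symmetric on $\cH_m[w]\subset L^2(w)$.
\end{lemma}

{\sc Proof.} The bounds put each term of (\ref{eq:L}) in $L^2(w)$.
Set $Rf(s)=A(s)f(s+i)$ and $g^*(s)=\ov{g(\ov s)}$. The function
$k(s)f(s+i)g^*(s)$ is holomorphic and $O(|s|^{-1-\epsilon})$ in the strip.
By Cauchy's theorem,
$$
\la Rf,g\ra=\int_\R k(s)f(s+i)g^*(s)\,ds
=\int_\R \ov{k(s)}\,f(s)\,\ov{g(s+i)}\,ds=\la f,Rg\ra .
$$
The last term of (\ref{eq:L}) is $\ov{Rf^*}$, so it is symmetric too. The middle
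term is multiplication by a real function. \hfill$\square$

\punct{Total systems and cores.}
A system of vectors is {\it total} if its linear span is dense. If two total
systems $\{e_j\}$, $\{f_j\}$ in two Hilbert spaces have the same Gram matrix, then
$e_j\mapsto f_j$ extends by linearity and continuity to a unitary operator.

\begin{lemma}
\label{l:total}
Let $v\ne0$ almost everywhere with respect to $w(x)\,dx$, and let
$e^{\epsilon|x|}v\in L^2(w)$ for some $\epsilon>0$. Then each of the systems
$\{e^{i\xi x}v\}_{\xi\in\R}$ and $\{x^nv\}_{n\ge0}$ is total in $L^2(w)$.
\end{lemma}

{\sc Proof.} For $h\in L^2(w)$, the Fourier transform of $v\ov hw$ is holomorphic
in the strip $|\Im\xi|<\epsilon$. If $h$ is orthogonal to one of the systems, this
transform vanishes on $\R$, or has zero Taylor series at $0$. In both cases $h=0$.
\hfill$\square$

\begin{lemma}
\label{l:core}
Let $U$ be unitary, $M$ self-adjoint, and $\cL$ symmetric. Let $\cD$ be a subspace
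of the domain of $M$ such that $(M+i)\cD$ and $(M-i)\cD$ are dense. Suppose that
$\cL$ is defined on $U\cD$ and $\cL U=UM$ on $\cD$. Then $\cD$ is a core of $M$,
and $\cL$ is essentially self-adjoint with closure $UMU^{-1}$.
\end{lemma}

{\sc Proof.} The restriction of $M$ to $\cD$ has zero defect indices, so its
closure is $M$. Hence the closure of $\cL$ extends $UMU^{-1}$. A self-adjoint
operator has no proper symmetric extension. \hfill$\square$

\section{The Wimp transform}

\punct{Difference problem.}
Fix $\rho<1/2$ and put $a=1/2-\rho>0$. Let
$$
w(s)=\frac1{4\pi}\left|\frac{\Gamma(a+is)}{\Gamma(2is)}\right|^2,
\qquad
A(s)=\frac{a-is}{(-2is)(1-2is)} .
$$
In the subspace $L^2_{\rm ev}(w)$ of even functions we consider the operator
\begin{equation}
\cL f(s)=A(s)\bigl(f(s+i)-f(s)\bigr)+A(-s)\bigl(f(s-i)-f(s)\bigr).
\label{eq:LW}
\end{equation}
Its domain consists of the even elements of $\cH_m[w]$, where $m\ge0$ is arbitrary.
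It is symmetric by Lemma \ref{l:sym}. Indeed, $A(-s)=\ov{A(s)}$ on $\R$, the weight
has a double zero at $0$, and
$$
k(s)=\frac1{4\pi}\,\frac{\Gamma(a+is)\,\Gamma(a+1-is)}{\Gamma(2is)\,\Gamma(2-2is)}
$$
is holomorphic and $O(|s|^{-1}w(\Re s))$ for $-1\le\Im s\le0$, with
$k(s-i)=k(-s)$.

\punct{The statement.}
For real $s$ and $x>0$, the Whittaker function is given by
\begin{equation}
W_{\rho,is}(x)=\frac{x^{1/2+is}e^{-x/2}}{\Gamma(a+is)}
\int_0^\infty e^{-xt}\,t^{a+is-1}(1+t)^{-a+is}\,dt
\label{eq:W}
\end{equation}
(\cite{DLMF}, 13.16.5, after a linear substitution). It is even in $s$, and hence real.
Let $M$ be multiplication by $1/x$ in $L^2(\R_+,x^{-2}dx)$, on its maximal domain.

\begin{theorem}
\label{th:W}
{\rm a)} The Wimp transform
$$
\frW g(s)=\int_0^\infty g(x)\,W_{\rho,is}(x)\,\frac{dx}{x^2}
$$
converges absolutely on the domain of $M$ and extends to a unitary operator
$L^2(\R_+,x^{-2}dx)\to L^2_{\rm ev}(w)$. For compactly supported $f$,
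$$
\frW^{-1}f(x)=\int_\R f(s)\,W_{\rho,is}(x)\,w(s)\,ds .
$$

{\rm b)} The operator {\rm(\ref{eq:LW})} is essentially self-adjoint, and its
closure is $\frW M\frW^{-1}$.
\end{theorem}

\punct{Two systems of functions.} For $u>0$ set
\begin{equation}
e_u(x)=x^{u+1/2}e^{-x/2},\qquad
f_u(s)=\frac{\Gamma(u+is)\,\Gamma(u-is)}{\Gamma(u+a)} .
\label{eq:ef}
\end{equation}
In $L^2(\R_+,x^{-2}dx)$ we have
$$
Me_{u+1}=e_u,\qquad \la e_u,e_v\ra=\Gamma(u+v).
$$
The next two lemmas give the matching relations for $f_u$. Note first that
$|f_u(s)|^2w(\Re s)=O(|s|^Ne^{-\pi|\Re s|})$ for some $N$ as $s\to\infty$ in the strip
$|\Im s|\le1$. Hence $f_u\in L^2_{\rm ev}(w)$ and $f_{u+1}\in\cH_m[w]$. Also,
\begin{equation}
s^2f_u=(u+a)f_{u+1}-u^2f_u .
\label{eq:s2}
\end{equation}

\begin{lemma}
\label{l:shift}
$\cL f_{u+1}=f_u$ for all $u>0$.
\end{lemma}

{\sc Proof.} The functional equation of the gamma function gives
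$$
f_{u+1}(s\pm i)-f_{u+1}(s)=\frac{(u\mp is)(1\mp2is)}{u+a}\,f_u(s).
$$
Therefore
$$
\cL f_{u+1}=\frac{(a+is)(u+is)-(a-is)(u-is)}{2is\,(u+a)}\,f_u=f_u .
\eqno\square
$$

\begin{lemma}
\label{l:gram}
$\la f_n,f_l\ra=\Gamma(n+l)$ for all integers $n,l\ge1$.
\end{lemma}

{\sc Proof.} The function $G(u,v)=\la f_u,f_v\ra$ is continuous for $u,v>0$.
By the symmetry of $\cL$,
$$
G(u,v+1)=\la\cL f_{u+1},f_{v+1}\ra=\la f_{u+1},\cL f_{v+1}\ra=G(u+1,v).
$$
By (\ref{eq:s2}), the identity $\la s^2f_u,f_v\ra=\la f_u,s^2f_v\ra$ reads
$$
(u+a)G(u+1,v)-(v+a)G(u,v+1)=(u^2-v^2)G(u,v).
$$
Dividing by $u-v$, and using continuity when $u=v$, we obtain
\begin{equation}
G(u+1,v)=G(u,v+1)=(u+v)\,G(u,v).
\label{eq:rec}
\end{equation}
So it suffices to show that $G(1,1)=1$. By (\ref{eq:rec}),
$G(u+1,u+1)=2u(2u+1)G(u,u)$, whence $G(1,1)=\lim_{u\to0}2u\,G(u,u)$. Now
$$
f_u(s)^2w(s)=\frac{s^2\,\psi(u,s)}{\pi(u^2+s^2)^2},\qquad
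\psi(u,s)=\left|\frac{\Gamma(1+u+is)^2\,\Gamma(a+is)}{\Gamma(a+u)\,\Gamma(1+2is)}\right|^2 .
$$
The function $\psi$ is continuous and bounded on $[0,1]\times\R$, and
$\psi(0,0)=1$. Substituting $s=uy$, we get by dominated convergence
$$
2u\,G(u,u)=\frac2\pi\int_\R\frac{y^2\,\psi(u,uy)}{(1+y^2)^2}\,dy
\;\longrightarrow\;\frac2\pi\int_\R\frac{y^2\,dy}{(1+y^2)^2}=1 .
\eqno\square
$$

\punct{Proof of Theorem \ref{th:W}.}
By Lemma \ref{l:total}, the system $e_n=x^{n-1}e_1$, $n\ge1$, is total.
By (\ref{eq:s2}), the functions $f_n$, $n\ge1$, have the same span as the functions
$s^{2j}f_1$, $j\ge0$. An even function is orthogonal to all $s^{2j+1}f_1$, so the
same lemma shows that $\{f_n\}$ is total in $L^2_{\rm ev}(w)$. By Lemma
\ref{l:gram}, there is a unitary operator $U$ with $Ue_n=f_n$ for all $n\ge1$.

Let $\cD$ be the span of $e_2,e_3,\dots$. For each choice of sign, the system
$$
(M\pm i)e_{n+1}=x^{n-1}(1\pm ix)\,e_1,\qquad n\ge1,
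$$
is total by Lemma \ref{l:total}. Lemma \ref{l:shift} gives $\cL U=UM$ on $\cD$.
By Lemma \ref{l:core}, $\cL$ is essentially self-adjoint with closure $UMU^{-1}$.

It remains to identify $U$. Put $c=\min(a,1/2)$. Since $(t/(1+t))^a\le t^c$,
formula (\ref{eq:W}) gives
$$
|W_{\rho,is}(x)|\le\frac{\Gamma(c)}{|\Gamma(a+is)|}\,x^{1/2-c}e^{-x/2}.
$$
Thus $W_{\rho,is}\in L^2(\R_+,dx)$. By the Cauchy--Schwarz inequality, the integral
$\frW g(s)$ converges absolutely on the domain of $M$, and
\begin{equation}
|\frW g(s)|\le{\rm const}(s)\,\|Mg\| .
\label{eq:CS}
\end{equation}
Next, insert (\ref{eq:W}) into $\frW e_n$ and integrate first in $x$; the double
integral converges absolutely. This gives
$$
\frW e_n(s)=\frac{\Gamma(n+is)}{\Gamma(a+is)}
\int_0^\infty\frac{t^{a+is-1}\,dt}{(1+t)^{n+a}}=f_n(s).
$$
So $\frW=U$ on the core $\cD$. For $g$ in the domain of $M$, choose $g_j\in\cD$
with $g_j\to g$ and $Mg_j\to Mg$. Then $Ug_j$ tends to $Ug$ in norm, and to
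$\frW g$ pointwise by (\ref{eq:CS}). Hence $Ug=\frW g$ almost everywhere.

The inversion formula is the identity $U^{-1}=U^*$, tested on compactly supported
functions; Fubini's theorem applies because the kernel is locally bounded.
\hfill$\square$

\smallskip

{\sc Remark.} In \cite{Ner}, (4.1), the numerators are printed as $1-\rho\mp is$.
The general definition \cite{Ner}, (1.3)--(1.4), gives $1/2-\rho\mp is$, as in
(\ref{eq:LW}). The correction is necessary: the printed operator sends $f_{u+1}$
to $\frac{u+a+1/2}{u+a}f_u$.

\section{The Kontorovich--Lebedev transform}

\punct{The statement.}
Let $w_0(s)=\pi^{-1}|\Gamma(is)|^{-2}$, and let
$K_{is}(y)=\sqrt{\pi/(2y)}\,W_{0,is}(2y)$ be the Macdonald function.

\begin{theorem}
The transform $\frK g(s)=\int_0^\infty g(y)K_{is}(y)\,y^{-1}dy$ extends from
compactly supported functions to a unitary operator
$L^2(\R_+,y^{-1}dy)\to L^2_{\rm ev}(w_0)$. The operator
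$$
\cL_0f(s)=\frac1{is}\bigl(f(s-i)-f(s+i)\bigr)
$$
is essentially self-adjoint on the even part of $\cH_m[w_0]$, for any $m\ge0$.
Under $\frK$ its closure corresponds to multiplication by $2/y$.
\end{theorem}

{\sc Proof.} Take $\rho=0$ in Theorem \ref{th:W}. Then $A(s)=-1/(4is)$, so
$\cL_0=4\cL$. The duplication formula gives $w=\pi w_0$. The map
$g\mapsto\widetilde g(x)=x^{1/2}g(x/2)$ is unitary from $L^2(\R_+,y^{-1}dy)$ onto
$L^2(\R_+,x^{-2}dx)$ and turns $2/y$ into $4/x$. Finally,
$\frK g=\sqrt\pi\,\frW\widetilde g$. \hfill$\square$

\smallskip

{\sc Remark.} The operator printed in \cite{Ner}, (3.1), is $-\cL_0$, and so
corresponds to $-2/y$.

\section{The Vilenkin transform}

\punct{Difference problem.}
Fix $\alpha>0$, $\phi>0$, and put $a=\alpha/2$, $\delta=2\sinh\phi$. In this
section
\begin{gather}
w(t)=\frac1{2\pi}\,|\Gamma(a+it)|^2e^{\pi t},\notag\\
\cL f(t)=i(a+it)f(t-i)+2t\cosh\phi\,f(t)-i(a-it)f(t+i).
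\label{eq:LV}
\end{gather}
This operator is symmetric on $\cH_1[w]$, by Lemma \ref{l:sym} with
$$
k(t)=\frac1{2\pi i}\,\Gamma(a+it)\,\Gamma(a+1-it)\,e^{\pi t}.
$$

\punct{The statement.} Set $b(s)=|\Gamma(a+is)|^2/\Gamma(2a)$ and
\begin{align}
K(t,s)&=(1-e^{-2\phi})^a\,e^{-i\phi t}\,
{}_2F_1\left[\begin{matrix}a-is,\ a+it\\2a\end{matrix};1-e^{-2\phi}\right]\notag\\
&=\frac{\delta^a}{b(t)}\int_0^\infty
y^{a+it-1}(1+e^{-\phi}y)^{-a+is}(1+e^{\phi}y)^{-a-is}\,dy .
\label{eq:K}
\end{align}
The second line is Euler's integral (\cite{AAR}, Theorem 2.2.1), with its variable
written as $e^\phi y/(1+e^\phi y)$. Let $M$ be multiplication by $2s\sinh\phi$ in
$L^2(w)$, and fix an integer $N>a$.

\begin{theorem}
\label{th:V}
{\rm a)} The Vilenkin transform
$$
\frV g(t)=\frac1{2\pi}\int_\R K(t,s)\,g(s)\,b(s)\,ds
$$
converges absolutely when $(s+i)^Ng\in L^2(w)$, and extends to a unitary operator
in $L^2(w)$. For compactly supported $f$,
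$$
\frV^{-1}f(s)=\frac{e^{-\pi s}}{\Gamma(2a)}\int_\R\ov{K(t,s)}\,f(t)\,w(t)\,dt .
$$

{\rm b)} The operator {\rm(\ref{eq:LV})} is essentially self-adjoint on
$\cH_1[w]$, and its closure is $\frV M\frV^{-1}$.
\end{theorem}

{\sc Remark.} Theorem 5.2 of \cite{Ner} has $w(s)$ in place of $b(s)/2\pi$. That
formula defines $g\mapsto\Gamma(\alpha)\,\frV(e^{\pi s}g)$, which is not unitary.
The calculation in \cite{Ner}, Subsection 5.6, leads to the measure used here.

\punct{Two systems of functions.}
All powers are principal. We need the formulas
\begin{align}
\int_0^\infty y^{a+it-1}(p+qy)^{-2a}\,dy&=b(t)\,p^{-a+it}q^{-a-it},
\label{eq:B1}\\
\frac1{2\pi}\int_\R p^{-a+is}q^{-a-is}\,b(s)\,ds&=(p+q)^{-2a}.
\label{eq:B2}
\end{align}
For $p,q>0$, the first is the beta integral, and the second is its Fourier inversion
in the variable $\ln y$, taken at $y=1$. By analytic continuation, both hold
whenever $|\arg p|$, $|\arg q|$, and $|\arg p-\arg q|$ are less than $\pi$.

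For $z$ in the upper half-plane $\Pi$, put
$$
p_z=1+z,\qquad q_z=e^\phi+e^{-\phi}z,\qquad z'=p_z/q_z .
$$
The real linear fractional map $z\mapsto z'$ has determinant $\delta>0$, so it is a
bijection of $\Pi$. Define
$$
e_z(s)=z^{-a+is},\qquad
f_z(t)=\delta^a\,p_z^{-a+it}q_z^{-a-it}=\delta^a\,q_z^{-2a}\,e_{z'}(t).
$$
Since $0<\arg z<\pi$, the product $|e_z(s)|^2w(\Re s)$ decays exponentially in every
horizontal strip, locally uniformly in $z$. Hence $e_z$ and $f_z$ belong to
$\cH_1[w]$ and are holomorphic $L^2(w)$-valued functions of $z$.

\begin{lemma}
\label{l:gramV}
$\la e_z,e_\zeta\ra=\la f_z,f_\zeta\ra
=\Gamma(2a)\bigl((z-\ov\zeta)/i\bigr)^{-2a}$ for $z,\zeta\in\Pi$.
\end{lemma}

{\sc Proof.} We have
$e_z(s)\ov{e_\zeta(s)}e^{\pi s}=(-iz)^{-a+is}(i\ov\zeta)^{-a-is}$, so
(\ref{eq:B2}) evaluates $\la e_z,e_\zeta\ra$. For $\la f_z,f_\zeta\ra$, raise the
identity
$$
q_z\cdot\ov{q_\zeta}\cdot\frac{z'-\ov{\zeta'}}i=\delta\,\frac{z-\ov\zeta}i
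$$
to the power $-2a$, factor by factor. The branches agree: both fractions have
positive real part and $|\arg q_z-\arg q_\zeta|<\pi$, so the sums of arguments on
the two sides differ by less than $2\pi$, and are therefore equal. \hfill$\square$

\begin{lemma}
\label{l:D}
Let $D=-i\delta\,(z\,\partial/\partial z+a)$. Then $Me_z=De_z$ and $\cL f_z=Df_z$.
\end{lemma}

{\sc Proof.} The first identity is immediate. For the second, write $p=p_z$,
$q=q_z$. Since $f_z(t\pm i)=(q/p)^{\pm1}f_z(t)$, we have
\begin{align*}
\frac{\cL f_z}{f_z}&=-i(a-it)\Bigl(\frac qp-\cosh\phi\Bigr)
-i(a+it)\Bigl(\cosh\phi-\frac pq\Bigr),\\
\frac{Df_z}{f_z}&=-i(a-it)\Bigl(\frac\delta2-\frac{\delta z}p\Bigr)
-i(a+it)\Bigl(\frac\delta2-\frac{\delta e^{-\phi}z}q\Bigr).
\end{align*}
The corresponding brackets coincide because $e^\phi p-q=\delta z$. \hfill$\square$

\punct{Proof of Theorem \ref{th:V}.}
For $z=ie^\xi$, the function $e_z(s)$ is a nonzero multiple of
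$e^{i\xi s}e^{-\pi s/2}$. So Lemma \ref{l:total} shows that
\begin{equation}
\{P(s)\,e_z(s)\}_{z\in\Pi}\ \text{ is total for every polynomial }P\ne0 .
\label{eq:tot}
\end{equation}
In particular $\{e_z\}$ is total, and hence so is $\{f_z\}$. By Lemma
\ref{l:gramV}, there is a unitary operator $U$ with $Ue_z=f_z$. Being bounded, $U$
commutes with differentiation in $z$, so Lemma \ref{l:D} gives $UMe_z=\cL f_z$.
By (\ref{eq:tot}), Lemma \ref{l:core} applies to the span $\cD$ of the $e_z$.
Thus $\cL$ is essentially self-adjoint with closure $UMU^{-1}$.

It remains to identify $U$. The modulus of the integrand in (\ref{eq:K}) is
integrable and does not depend on $s$ or $t$. Since
$b(s)^2/w(s)=O(|s|^{2a-1})$ and $N>a$, the Cauchy--Schwarz inequality gives
absolute convergence of $\frV g(t)$ as a double integral in $s$ and $y$, and
\begin{equation}
|\frV g(t)|\le\frac{\rm const}{b(t)}\,\|(s+i)^Ng\| .
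\label{eq:CSV}
\end{equation}
Take $g=e_z$. Integrate first in $s$, using (\ref{eq:B2}) with $p=z(1+e^{-\phi}y)$
and $q=1+e^\phi y$, whose sum is $p_z+q_zy$. Then apply (\ref{eq:B1}):
$$
\frV e_z(t)=\frac{\delta^a}{b(t)}\int_0^\infty y^{a+it-1}(p_z+q_zy)^{-2a}\,dy=f_z(t).
$$
So $\frV=U$ on $\cD$. If $(s+i)^Ng\in L^2(w)$, then by (\ref{eq:tot}) there are
$g_j\in\cD$ with $\|(s+i)^N(g_j-g)\|\to0$. The functions $Ug_j$ tend to $Ug$ in
norm, and to $\frV g$ pointwise by (\ref{eq:CSV}). Hence $Ug=\frV g$ almost
everywhere. The inversion formula is again $U^{-1}=U^*$, since
$b(s)/2\pi=e^{-\pi s}w(s)/\Gamma(2a)$. \hfill$\square$

\punct{An additional remark.}
Neretin (\cite{Ner}, Subsection 1.6) asks for proofs of self-adjointness that do not
rely on the spectral decomposition. For the operator (\ref{eq:LV}), Lemmas
\ref{l:gramV} and \ref{l:D} provide one. Let $h$ be orthogonal to the range of
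$\cL\pm i\delta$, and put $H(z)=\la f_z,h\ra$. Then $(D\pm i\delta)H=0$, so
$H(z)=cz^{-a\pm1}$. On the other hand,
$$
|H(iy)|\le\|h\|\,\|f_{iy}\|={\rm const}\cdot y^{-a}\qquad\text{for all }y>0 .
$$
Hence $c=0$, and $h=0$ because $\{f_z\}$ is total.

\end{document}
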